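\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[$L^2$-flattening without smoothness]{$L^{2}$-flattening on convex graphs without smoothness, and for friendly measures}
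\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A uniformly perfect measure $\sigma$ on an arbitrary convex planar graph is $L^{2}$-flattening if and only if it gives polynomially small mass to thin strips. In that case $\|\hat\sigma\|_{L^p(B(R))}^p\lesssim R^{\epsilon}$ with $p=O(\log(1/\epsilon))$, and this order is optimal. The same holds on curves of bounded order in $\R^d$. We also find the weakest bilipschitz invariant hypothesis that can replace uniform perfectness. The proofs rest on a flattening criterion for general measures on $\R^d$. It applies as well to friendly measures, and to non-concentrated measures lifted to convex hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $\sigma$ is a compactly supported Borel probability measure on $\R^d$. It is \emph{$L^2$-flattening} if for every $\epsilon>0$ there is $p\geq 1$ with
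\[ \|\hat\sigma\|^p_{L^p(B(R))}\lesssim R^{\epsilon},\qquad R\geq 1. \]
Algom and Orponen \cite{AO} proved this for uniformly perfect measures on the graph $\mathbb{P}$, over $I:=[-1,1]$, of a function $\varphi\in C^2(\R)$ with $\varphi''>0$. We ask what is really needed from the curve, what is needed from the measure, and how large $p$ has to be.

Write $[A]_w$ for the closed $w$-neighbourhood of a set $A$. Every $L^2$-flattening measure satisfies, for some $\kappa>0$, the \emph{slab condition}
\begin{equation}\label{slab} \sigma([V]_w)\lesssim w^{\kappa}\qquad\text{for all affine hyperplanes $V$ and all $w>0$}, \end{equation}
see \cite{Kh} or Lemma \ref{l:sumset}. We show that this necessary condition can replace both smoothness and curvature, on the following class of curves.

\begin{definition}[Curve of bounded order] Let $\gamma\colon I\to\R^d$ be a bilipschitz embedding. The curve $\Gamma=\gamma(I)$ has \emph{bounded order} if there is $N$ such that, for every $v\in\R^d$, one can cut $I$ into at most $N$ intervals on which $v\cdot\gamma$ is monotone (not necessarily strictly).
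\end{definition}

The graph over $I$ of any convex $\varphi\colon\R\to\R$ qualifies, with $N=2$. By Rolle's theorem, so does any embedded $C^d$-arc with $\det(\gamma',\ldots,\gamma^{(d)})\neq0$. We consider two hypotheses on the measure. The first one is that of \cite{RS,AO}.

\begin{definition}[Uniformly and weakly perfect measures] Let $D>1$ and $\beta\in(0,1)$. The measure $\sigma$ is \emph{$(D,\beta)$-uniformly perfect} if it is not a point mass and $\sigma(B(x,r))\leq\beta\sigma(B(x,Dr))$ whenever $\spt\sigma\not\subset B(x,Dr)$.

Call $j\in\N$ an \emph{$L$-empty scale} of a set $Y$ if no two points of $Y$ have distance in $[2^{-j}/L,2^{-j}L]$. The measure $\sigma$ is \emph{weakly perfect} if for every $\eta>0$ there are $L,C\geq1$ and $c>0$ such that $\sigma(Y)\leq C2^{-cn}$ whenever $n\in\N$ and $Y$ is a Borel set with at least $\eta n$ $L$-empty scales in $\{1,\ldots,n\}$.
\end{definition}

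Weak perfectness is bilipschitz invariant, and it follows from uniform perfectness (Remark \ref{r:weak}). Our main result is the following.

\begin{thm}\label{t:curve} Let $\sigma$ be supported on a curve $\Gamma\subset\R^d$ of bounded order.
\begin{enumerate}
\item[(a)] If $\sigma$ is weakly perfect, then $\sigma$ is $L^2$-flattening if and only if \eqref{slab} holds for some $\kappa>0$.
\item[(b)] If $\sigma$ is $(D,\beta)$-uniformly perfect and satisfies \eqref{slab}, there is $q=q(\Gamma,D,\beta,\kappa)>2$ such that, for all $f\in L^2(\R^d)$, $k\in\N$ and $R\geq1$,
\begin{equation}\label{rate} \|\sigma\ast f\|_q\lesssim\|f\|_2\qquad\text{and}\qquad \|\hat\sigma\|^{2k}_{L^{2k}(B(R))}\lesssim R^{d(2/q)^k}. \end{equation}
\item[(c)] If $\sigma$ is not weakly perfect, there is a bilipschitz embedding $T\colon\Gamma\to\Gamma$ such that the push-forward $T\sigma$ is not $L^2$-flattening.
\end{enumerate}
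\end{thm}

On $\mathbb{P}$, weakly perfect measures automatically satisfy \eqref{slab} (Remark \ref{r:weak}). Thus Theorem \ref{t:curve} contains the theorem of \cite{AO}, and gives its optimal bilipschitz invariant form: \emph{all bilipschitz images of $\sigma$ in $\mathbb{P}$ are $L^2$-flattening if and only if $\sigma$ is weakly perfect}. It also applies to curves whose curvature vanishes almost everywhere (Remark \ref{r:rough}). By \eqref{rate}, one may take $p=O(\log(1/\epsilon))$ as $\epsilon\to0$. This order is attained on the parabola (Remark \ref{r:sharp}).

Part (b) comes from a criterion in which no curve appears. For a seminorm $\pp$ on $\R^d$, write $\|\pp\|:=\max_{|y|=1}\pp(y)$ and $B_\pp(x,t):=\{y:\pp(y-x)\leq t\}$. The criterion asks for uniform perfectness with respect to every seminorm, up to a small exceptional set.

\begin{definition}[Affinely perfect measure]\label{d:affine} The measure $\sigma$ is \emph{affinely perfect} if there are $D,C\geq1$ and $\kappa>0$ with the following property. For every seminorm $\pp\neq0$ there is a set $E$ with $\sigma(E)\leq C\|\pp\|^{-\kappa}$ and
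\[ \sigma(B_\pp(z,1)\setminus E)\leq\tfrac12\sigma(B_\pp(z,D)),\qquad z\in\R^d. \]
\end{definition}

Only large $\|\pp\|$ need to be checked, since otherwise one may take $E=\R^d$.

\begin{thm}\label{t:affine} Every affinely perfect measure satisfies \eqref{rate} for some $q=q(d,D,\kappa)>2$.
\end{thm}

We give three more applications. Following Kleinbock, Lindenstrauss and Weiss \cite{KLW}, but with constants uniform over the support, call $\sigma$ \emph{friendly} if hyperplanes are $\sigma$-null and there are $C,a,r_0>0$ such that
\begin{equation}\label{friendly} \sigma(3B)\leq C\sigma(B),\qquad \sigma(B\cap[V]_w)\leq C\Big(\frac{w}{\sup_{B\cap\spt\sigma}\dist(\cdot,V)}\Big)^a\sigma(B) \end{equation}
for all hyperplanes $V$, all $w>0$, and all balls $B$ of radius at most $r_0$ centred on $\spt\sigma$. Following Khalil \cite{Kh}, call $\mu$ \emph{uniformly affinely non-concentrated} if there are $c\geq1$ and a function $\omega$ with $\omega(\theta)\to0$ as $\theta\to0$, such that for all hyperplanes $V$,
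\begin{equation}\label{khalil} \mu(B(x,r)\cap[V]_{\theta r})\leq\omega(\theta)\mu(B(x,cr)),\qquad x\in\spt\mu,\ 0<r\leq1. \end{equation}

\begin{thm}\label{t:examples} In each of the following cases $\sigma$ is affinely perfect, so \eqref{rate} holds.
\begin{enumerate}
\item[(a)] $\sigma$ is friendly.
\item[(b)] $\sigma$ is uniformly affinely non-concentrated.
\item[(c)] $\sigma$ satisfies \eqref{slab}, and is the lift of a uniformly affinely non-concentrated measure on $\R^{d-1}$ to the graph of a convex function $\varphi\colon\R^{d-1}\to\R$.
\end{enumerate}
In \textup{(c)}, the condition \eqref{slab} is automatic if $\varphi$ is strongly convex.
\end{thm}

\subsection{Previous work} The closest result is \cite{AO}. Before it, flattening was proved by Rossi and Shmerkin \cite{RS} for uniformly perfect measures on $\R$, by Khalil \cite{Kh} under \eqref{khalil}, and by Algom and Khalil \cite{AK} for self-similar measures lifted to smooth non-degenerate curves. So in Theorem \ref{t:examples}(b) only the quantitative form \eqref{rate} is added to \cite{Kh}. Khalil also treats non-concentration at most scales, and Orponen and Shmerkin \cite{OS} prove a flattening property for their \emph{spread-out} measures. Weak perfectness resembles the spread-out condition: both bound the mass of a set in terms of its number of degenerate scales. In $\R^d$, however, the hypotheses of \cite{Kh,OS} exclude measures that are locally close to hyperplanes, while ours allow them.

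Theorem \ref{t:affine} is a common generalisation of the theorem of \cite{AO} and of Khalil's theorem under \eqref{khalil}. Such a result was asked for in \cite[Section 1.1]{AO}. Theorem \ref{t:examples}(c) answers the question about the paraboloid raised there. The broader suggestion made there, that lifting to a curved graph preserves flattening, is false: length on a circle is flattening in $\R^2$, but its lift to the paraboloid lies in a plane.

Another line of work seeks sharp exponents in terms of the dimension of $\sigma$; see \cite{OPP,DF,Sq}. For general $s$-Frostman measures on the parabola the exponent cannot go below $2-\min\{3s,1+s\}$, so that problem is of a different nature. We do not determine the best exponent for a fixed $p$, nor the best $q$.

The first bound in \eqref{rate} says that $\sigma$ is \emph{$L^p$-improving}. Christ \cite{Ch} proved this property for Cantor--Lebesgue measures, and further examples are in \cite{DHR}. Explicit flattening rates for homogeneous self-similar measures on $\R$ are due to Mosquera and Shmerkin \cite{MS}.

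\subsection{Proof outline} The arguments in \cite{RS,Kh,AO} use inverse theorems for convolutions. We instead study the large spectrum $\Omega=\{|\hat\sigma|\geq\lambda\}$ directly.

Suppose that $\Omega$ contains a deep Cantor-like tree, in which every child is much narrower than its parent in \emph{every} direction. Averaging characters over the tree gives a trigonometric polynomial whose $\sigma$-integral is at least $\lambda$. At each node the children partly cancel, except on a set made of small, well separated clusters. Here sizes are measured in a seminorm dual to the node. Perfectness makes it unlikely that a point lies in many such sets, so the depth of the tree is $O(\log(1/\lambda))$. This step is inspired by Dolgopyat's method, as used by Dyatlov and Jin \cite{DJ}.

Next we show that a set without deep trees has small additive energy. On the line such sets are essentially the lacunary sets of finite order, whose Littlewood--Paley theory is due to Sj\"ogren and Sj\"olin \cite{SS}. We need an affinely invariant $L^4$ version in $\R^d$. Finally we sum over $\lambda$, following the idea behind Hare's characterisation of $L^p$-improving measures \cite{Ha}.

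\section{Preliminaries}

We write $e(t):=e^{2\pi it}$ and $\hat\sigma(\xi):=\int e(-\xi\cdot y)\,d\sigma(y)$. Euclidean balls are open, and $B(R):=B(0,R)$. Measures are regarded as outer measures. For a function $\psi$, put $\psi_R:=R^d\psi(R\,\cdot)$. By the Hahn--Banach theorem, every seminorm $\pp$ admits a unit vector $v$ with
\begin{equation}\label{HB} \pp(y)\geq\|\pp\|\,|v\cdot y|,\qquad y\in\R^d. \end{equation}

\subsection{Additive energy} For finite $\Lambda\subset\Z^d$, let $\En(\Lambda)\geq 0$ be the least constant such that $\|f\|_4^2\leq\En(\Lambda)\|f\|_2^2$ for all trigonometric polynomials $f$ on $\R^d/\Z^d$ with frequencies in $\Lambda$. It is monotone and translation invariant. By the triangle inequality and Cauchy--Schwarz, $\En(\Lambda\cup\Lambda')\leq\En(\Lambda)+\En(\Lambda')$.

Suppose that $\Lambda_1,\ldots,\Lambda_n$ are disjoint, and that no element of $\Lambda_i$ equals $\xi_1+\xi_2-\xi_3$ with $\xi_1,\xi_2,\xi_3\in\bigcup_{l>i}\Lambda_l$. Then
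\begin{equation}\label{lacunary} \En(\Lambda_1\cup\dots\cup\Lambda_n)\leq6\max_i\En(\Lambda_i). \end{equation}
To see this, we may assume that $f=\sum f_i$ has non-negative coefficients, where $f_i$ has frequencies in $\Lambda_i$. In each solution of $\xi_1+\xi_2=\xi_3+\xi_4$, the least index $i$ occurs at least twice. Hence $\|f\|_4^4\leq6\sum_i\|f_i\|_4^2\|f\|_4^2$ by H\"older's inequality, and \eqref{lacunary} follows.

The next lemma extends \eqref{lacunary} to nested convex sets which need not shrink in all directions.

\begin{lemma}\label{l:nested} Let $\pi$ be a linear map from $\R^d$ to a $k$-dimensional space $W$. Let $S_0\supset\dots\supset S_J$ be non-empty, compact, convex, origin-symmetric subsets of $W$, and put $S_{J+1}:=\emptyset$. If $\Lambda\subset\Z^d$ is finite and $\pi(\Lambda)\subset S_0$, then
\[ \En(\Lambda)\leq12^k\max_{0\leq j\leq J}\En\big(\{\xi\in\Lambda:\pi\xi\in(7^kS_j)\setminus S_{j+1}\}\big). \]
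\end{lemma}

\begin{proof} We use induction on $k$. For $k=0$, take $j=J$. Let $k\geq1$, and call the maximum $M$. Put $j_0:=0$, and let $j_{i+1}$ be the least $j>j_i$ with $S_j\subset\frac13S_{j_i}$, stopping at $J+1$. The sets
\[ \Lambda^i:=\{\xi\in\Lambda:\pi\xi\in S_{j_i}\setminus S_{j_{i+1}}\} \]
partition $\Lambda$, and $\pi(\Lambda^l)\subset\frac13S_{j_{i+1}}$ for $l\geq i+2$. Applying \eqref{lacunary} to even and odd $i$ separately gives $\En(\Lambda)\leq12\max_i\En(\Lambda^i)$.

Fix $i$, and write $a:=j_i$ and $b:=j_{i+1}-1$. If $a=b$, then $\En(\Lambda^i)\leq M$. Otherwise choose $u\in S_b\setminus\frac13S_a$. Let $\pi'$ be $\pi$ followed by the quotient map $W\to W/\R u$. For $a\leq j\leq b$ let $S_j'$ be the image of $S_j$, and put $S'_{b+1}:=\emptyset$.

Suppose that $\xi\in\Lambda^i$ and $\pi'\xi\in(7^{k-1}S'_j)\setminus S'_{j+1}$. Then $\pi\xi=x+tu$ with $x\in7^{k-1}S_j$ and $t\in\R$. Since $tu\in(1+7^{k-1})S_a$ and $u\notin\frac13S_a$, we have $|t|\leq3(1+7^{k-1})$. As $u\in S_j$, it follows that $\pi\xi\in7^kS_j$. Also $\pi\xi\notin S_{j+1}$; for $j=b$ this holds by the definition of $\Lambda^i$. The induction hypothesis, applied to $\pi'$ and $\Lambda^i$, gives $\En(\Lambda^i)\leq12^{k-1}M$.
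\end{proof}

\begin{lemma}\label{l:transfer} Let $\Omega\subset\R^d$ be Borel. Assume that $\En(\Lambda)\leq M$ whenever $\Lambda\subset\Z^d$ is finite and has a translate in $\Omega$. Then $\|f\|_4^2\leq M\|f\|_2^2$ for all $f\in L^2(\R^d)$ with $\hat f=0$ off $\Omega$.
\end{lemma}

\begin{proof} We may assume that $\hat f$ is bounded and compactly supported. For $h\in\R^d$ let $f_h(x):=\sum_{n\in\Z^d}\hat f(n+h)e(n\cdot x)$. Then $(\hat f\ast\hat f)(n+h)$ is the $n$th Fourier coefficient of $\int_{[0,1)^d}f_{h'}f_{h-h'}\,dh'$. Therefore
\[ \Big(\sum_n|(\hat f\ast\hat f)(n+h)|^2\Big)^{1/2}\leq M\int_{[0,1)^d}\|f_{h'}\|_2\|f_{h-h'}\|_2\,dh'\leq M\|f\|_2^2. \]
Square this, and integrate over $h\in[0,1)^d$.
\end{proof}

\subsection{Two standard facts about flattening}

\begin{lemma}\label{l:iterate} Let $\nu$ be a probability measure on $\R^d$ with $\|\nu\ast f\|_q\leq M\|f\|_2$ for all $f$, where $q>2$ and $M\geq1$. Write $\theta:=2/q$. Then
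\[ \int_{B(R)}|\hat\nu|^{2k}\lesssim_d M^{2/(1-\theta)}R^{d\theta^k},\qquad k\in\N,\ R\geq1. \]
\end{lemma}

\begin{proof} By interpolation with the $L^\infty$-bound, convolution with $\nu$ maps $L^{2/\theta^j}$ to $L^{2/\theta^{j+1}}$ with norm at most $M^{\theta^j}$. So convolution with $\nu^{\ast k}$ maps $L^2$ to $L^a$, where $a:=2/\theta^k$, with norm at most $M^{1/(1-\theta)}$. By duality it maps $L^{a'}$ to $L^2$ with the same norm. Apply this to $\psi_R$, where $\psi$ is a Schwartz function with $\hat\psi\geq1$ on $B(1)$, and note that $\|\psi_R\|_{a'}\lesssim R^{d/a}$.
\end{proof}

\begin{lemma}\label{l:sumset} Let $\sigma$ be $L^2$-flattening. For every $\epsilon>0$ there is $k\in\N$ such that
\[ \sigma(Y)^k\lesssim\delta^{-\epsilon}\,|[Y^{+k}]_\delta|^{1/2} \]
for all compact $Y$ and $\delta\in(0,1)$. Here $Y^{+k}$ is the $k$-fold sumset, and $|\cdot|$ is Lebesgue measure. In particular, \eqref{slab} holds.
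\end{lemma}

\begin{proof} Take a Schwartz function $\psi\geq\mathbf{1}_{B(1)}$ with $\spt\hat\psi\subset B(1)$. The integral of $\sigma^{\ast k}\ast\psi_{1/\delta}$ over $[Y^{+k}]_\delta$ is $\gtrsim\sigma(Y)^k$. For large $k$, the $L^2$-norm of this function is $\lesssim\delta^{-\epsilon}$ by Plancherel. Now use Cauchy--Schwarz. For \eqref{slab}, take $\epsilon=\frac14$ and $Y=[V]_\delta\cap\spt\sigma$, so that $|[Y^{+k}]_\delta|\lesssim\delta$.
\end{proof}

\section{Main technical proposition}

In this section nothing is assumed about the probability measure $\sigma$.

\begin{definition}[Gaps] Let $\tau\in(0,\frac1{10})$, $m\in\N$ and $R\in[1,\infty]$. Let $G(\tau,m,R)$ be the supremum of $\sigma(Y)$ over all Borel sets $Y$ for which there are seminorms $\pp_1,\ldots,\pp_m$ with $\pp_{i+1}\leq\tau\pp_i$, $\|\pp_1\|\leq R$, $\|\pp_m\|\geq1$, and
\begin{equation}\label{gap} \pp_i(y-y')\notin(\tau,\tfrac12],\qquad y,y'\in Y,\ 1\leq i\leq m. \end{equation}
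\end{definition}

\begin{proposition}\label{p:main} For every $\tau\in(0,\frac1{10})$ there is $s=s(\tau,d)\geq1$ with the following property. Let $m\in\N$, $R\in[1,\infty]$ and $\lambda>0$ satisfy
\[ \lambda^s>2^{-m}+4^mG(\tau,m,2R). \]
If $f\in L^2(\R^d)$ and $\hat f=0$ off $\Omega:=\{\xi\in B(R):|\hat\sigma(\xi)|\geq\lambda\}$, then
\[ \|f\|_4\leq(C_d/\tau)^{dm}\|f\|_2. \]
\end{proposition}

For a finite non-empty set $T\subset\R^d$, define the seminorm
\[ \pp_T(y):=\max_{\xi,\xi'\in T}(\xi-\xi')\cdot y. \]
Then $\|\pp_T\|=\diam T$, and $\pp_{T'}\leq\alpha\pp_T$ if and only if $T'-T'\subset\alpha\conv(T-T)$.

\begin{definition}[Trees] Let $\alpha\in(0,1)$. An \emph{$\alpha$-tree of depth $0$} is a singleton. An \emph{$\alpha$-tree of depth $r+1$} is a set $T=T_0\cup\dots\cup T_d$ with at least two points, whose \emph{children} $T_a$ are $\alpha$-trees of depth $r$ satisfying $\pp_{T_a}\leq\alpha\pp_T$. The children need not be distinct.
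\end{definition}

Proposition \ref{p:main} is a consequence of two lemmas.

\begin{lemma}\label{l:tree} Let $\alpha:=c_0\tau$, where $c_0>0$ is a small absolute constant. There is $s=s(\tau,d)\geq1$ such that the following holds. If $T\subset B(R)$ is a $1$-separated $\alpha$-tree of depth $2m$ and $|\hat\sigma|\geq\lambda$ on $T$, then $\lambda^s\leq2^{-m}+4^mG(\tau,m,2R)$.
\end{lemma}

\begin{lemma}\label{l:energy} If a finite set $\Lambda\subset\Z^d$ contains no $\alpha$-tree of depth $r+1$, then $\En(\Lambda)\leq(C/\alpha)^{dr}$, where $C=C(d)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:main} assuming the lemmas] By Lemma \ref{l:tree}, a finite set $\Lambda\subset\Z^d$ with a translate in $\Omega$ contains no $\alpha$-tree of depth $2m$. So $\En(\Lambda)\leq(C/\alpha)^{2dm}$ by Lemma \ref{l:energy}. Now apply Lemma \ref{l:transfer}.
\end{proof}

\subsection{Proof of Lemma \ref{l:tree}} Label the nodes of the tree as $T_w$, where $w$ is a word of length at most $2m$ in the letters $0,\ldots,d$, and write $\pp_w:=\pp_{T_w}$. If $|w|=2m$ and $T_w=\{\xi\}$, put $F_w(y):=c_\xi e(-\xi\cdot y)$, where $|c_\xi|=1$ and $c_\xi\hat\sigma(\xi)=|\hat\sigma(\xi)|$. For shorter words put $F_w:=\frac1{d+1}\sum_aF_{wa}$. Then $\int F_\emptyset\,d\sigma\geq\lambda$.

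We use the Peetre maximal functions
\[ F^*_w(y):=\sup_{z\in\R^d}\frac{|F_w(y+z)|}{1+\pp_w(z)}. \]
They are continuous, and equal to $1$ when $|w|=2m$. Since $\pp_{wa}\leq\pp_w$,
\begin{equation}\label{sub} F^*_w\leq\frac1{d+1}\sum_aF^*_{wa}. \end{equation}
Put $\zeta:=\alpha^2/(d+1)$. For $|w|<2m$, define the set where the children hardly cancel:
\[ A_w:=\{y:F^*_w(y)>(1-\zeta)\max_aF^*_{wa}(y)\}. \]

\begin{claim}\label{c:gap} If $y,y'\in A_w$, then $\pp_w(y-y')\notin(\tau,\frac12]$.
\end{claim}

\begin{proof} The implicit constants in this proof are absolute. Put $M:=\max_aF^*_{wa}(y)$, which is positive by \eqref{sub}. We first check that
\begin{equation}\label{bernstein} F_{wa}(y+z)=e(-\xi\cdot z)F_{wa}(y)+O(\alpha M),\qquad \xi\in T_{wa},\ \pp_w(z)\leq1. \end{equation}
The function $g(t):=e(t\xi\cdot z)F_{wa}(y+tz)$ has frequencies in $[-\alpha,\alpha]$, and $|g(t)|\leq(1+\alpha|t|)M$. Let $\chi$ be a Schwartz function on $\R$ with $\hat\chi=1$ on $[-1,1]$. Then $g'(t)=\int g(t-u)\alpha^2\chi'(\alpha u)\,du=O(\alpha M)$ for $t\in[0,1]$. This gives \eqref{bernstein}.

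Since $y\in A_w$, there is $z$ such that, with $u:=\pp_w(z)$,
\[ (1-\zeta)(1+u)M<|F_w(y+z)|\leq\max_a|F_{wa}(y+z)|\leq(1+\alpha u)M. \]
This forces $u\leq2\zeta$. It also gives
\begin{align*} \sum_a|F_{wa}(y+z)-F_w(y+z)|^2&=\sum_a|F_{wa}(y+z)|^2-(d+1)|F_w(y+z)|^2\\ &\leq2(d+1)\zeta(1+u)^2M^2\lesssim\alpha^2M^2. \end{align*}
The phases $e(-\xi\cdot z)$, $\xi\in T_w$, differ from each other by $O(u)$. So by \eqref{bernstein}, all the numbers $F_{wa}(y)$ lie within $O(\alpha M)$ of one complex number of modulus at least $M/2$. For small $c_0$ we conclude that
\begin{equation}\label{aligned} |F_{wa}(y)|\geq M/4\quad\text{and}\quad F_{wa}(y)/F_{wb}(y)=1+O(\alpha)\qquad\text{for all }a,b. \end{equation}
The second relation also holds at $y'$.

Assume now that $z':=y'-y$ satisfies $\pp_w(z')\leq\frac12$. Choose $a,b$ and $\xi\in T_{wa}$, $\xi'\in T_{wb}$ with $(\xi-\xi')\cdot z'=\pp_w(z')$. By \eqref{bernstein} and \eqref{aligned},
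\[ \frac{F_{wa}(y')}{F_{wa}(y)}=e(-\xi\cdot z')+O(\alpha),\qquad \frac{F_{wb}(y')}{F_{wb}(y)}=e(-\xi'\cdot z')+O(\alpha). \]
The quotient of the two left sides is $1+O(\alpha)$. Hence $e(\pp_w(z'))=1+O(\alpha)$, and so $\pp_w(z')\lesssim\alpha$. For small $c_0$ this gives $\pp_w(z')\leq\tau$.
\end{proof}

Choose $s\geq1$ with $(d+1)(1-\zeta)^s\leq\frac18$. On $A_w$ use \eqref{sub} and Jensen's inequality, and off $A_w$ use the definition of $A_w$. This gives the pointwise bound
\[ (F_w^*)^s\leq\big(\mathbf{1}_{A_w}+\tfrac18\big)\frac1{d+1}\sum_a(F^*_{wa})^s. \]
Iterate it from the root to the leaves, and integrate. Writing $w|i$ for the prefix of $w$ of length $i$, we get
\[ \lambda^s\leq\int(F^*_\emptyset)^s\,d\sigma\leq\max_{|w|=2m}\ \sum_{K\subset\{0,\ldots,2m-1\}}8^{|K|-2m}\,\sigma\Big(\bigcap_{i\in K}A_{w|i}\Big). \]
There are $4^m$ terms. Those with $|K|<m$ are at most $8^{-m}$. The others are at most $G(\tau,m,2R)$ by Claim \ref{c:gap}, since $\pp_{w|(i+1)}\leq\tau\pp_{w|i}$ and $1\leq\|\pp_{w|i}\|\leq2R$ for $i<2m$. \qed

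\subsection{Proof of Lemma \ref{l:energy}} We use induction on $r$. Any two points form a tree of depth $1$, so the case $r=0$ is trivial. Let $r\geq1$ and $\Lambda\neq\emptyset$. Put $\alpha':=\alpha/(2d)$ and $\Lambda_0:=\Lambda$. As long as $\Lambda_j\neq\emptyset$, let $S_j:=\conv(\Lambda_j-\Lambda_j)$, and let $\Lambda_{j+1}$ be the union of all $\alpha$-trees $T\subset\Lambda_j$ of depth $r$ with $T-T\subset\alpha'S_j$.

We claim that $\Lambda_{j+1}\neq\Lambda_j$. Suppose otherwise. Then $\Lambda_j$ has at least two points. Let $\xi_0,\ldots,\xi_k\in\Lambda_j$ span a simplex of maximal volume in the affine hull of $\Lambda_j$. Every point of $\Lambda_j$ has the form $\xi_0+\sum t_a(\xi_a-\xi_0)$ with $|t_a|\leq1$, so $\pp_{\Lambda_j}\leq2d\,\pp_{\{\xi_0,\ldots,\xi_k\}}$. Each $\xi_a$ lies in a tree $T_a\subset\Lambda_j$ of depth $r$ with $\pp_{T_a}\leq\alpha'\pp_{\Lambda_j}$. Hence $\bigcup_aT_a$ is an $\alpha$-tree of depth $r+1$, a contradiction.

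So there is a last index $J$ with $\Lambda_J\neq\emptyset$. After a translation $0\in\Lambda_J$. With $S_{J+1}:=\emptyset$, we then have $\Lambda_j\subset S_j$ for $0\leq j\leq J+1$.

Fix $j\leq J$. By comparing volumes in the span of $S_j$, we can cover $7^dS_j$ by at most $(1+4\cdot7^d/\alpha')^d$ translates of $\frac12\alpha'S_j$. Let $P$ be the part of $\Lambda\setminus S_{j+1}$ in one of them. Suppose that $P$ contains a tree $T$ of depth $r$. Then $T-T\subset\alpha'S_j\subset\alpha'S_i$ for all $i\leq j$. Hence $T$ lies successively in $\Lambda_1,\ldots,\Lambda_{j+1}$. This is impossible, because $P$ is disjoint from $S_{j+1}$. So the induction hypothesis applies to $P$, and
\[ \En\big((\Lambda\cap7^dS_j)\setminus S_{j+1}\big)\leq(1+4\cdot7^d/\alpha')^d(C/\alpha)^{d(r-1)}. \]
Lemma \ref{l:nested}, with $\pi$ the identity, closes the induction if $C=C(d)$ is large. \qed

\section{$L^2$-flattening and proof of Theorem \ref{t:affine}}

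\subsection{Affinely perfect measures} We first bound the mass of sets with many gaps.

\begin{lemma}\label{l:gaps} Let $\sigma$ be affinely perfect with constants $D,C,\kappa$. If $\tau\leq1/(40D^3)$ and $\tau^\kappa\leq\frac1{16}$, then $G(\tau,m,\infty)\leq(1+32C)8^{-m}$ for all $m$.
\end{lemma}

\begin{proof} Let $Y$ and $\pp_1,\ldots,\pp_m$ be as in the definition of $G$. We may assume that $Y$ is compact. Put $U_i(t):=\bigcup_{y\in Y}B_{\pp_i}(y,t)$. By \eqref{gap}, the relation $\pp_i(y-y')\leq\tau$ is an equivalence on $Y$. Choose one point $y_l$ from each class.

Let $\tau\leq t\leq1/(10D)$. The balls $B_{\pp_i}(y_l,2t)$ cover $U_i(t)$, and the balls $B_{\pp_i}(y_l,2Dt)$ are disjoint. Apply Definition \ref{d:affine} to $\pp_i/(2t)$, whose norm is at least $\tau^{i-m}$, and sum over $l$:
\[ \sigma(U_i(t))\leq C\,16^{i-m}+\tfrac12\sigma(U_i(2Dt)). \]
Three applications give $\sigma(U_i(\tau))\leq2C\,16^{i-m}+\frac18\sigma(U_i(1))$. Since $Y\subset U_1(\tau)$ and $U_i(1)\subset U_{i+1}(\tau)$,
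\[ \sigma(Y)\leq8^{-m}+2C\sum_{i=1}^m8^{1-i}16^{i-m}\leq(1+32C)8^{-m}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:affine}] Fix $\tau=\tau(D,\kappa)$ as in Lemma \ref{l:gaps}. Given $\lambda\in(0,1]$, apply Proposition \ref{p:main} with $R=\infty$ and the least $m$ such that $\lambda^s>(2+32C)2^{-m}$. We obtain $A=A(d,D,\kappa)\geq1$ such that $\|g\|_4\lesssim\lambda^{-A}\|g\|_2$ whenever $\hat g=0$ off $\{|\hat\sigma|\geq\lambda\}$.

Write $\sigma\ast f=\sum_{j\geq0}g_j$, where $\hat g_j$ is the restriction of $\hat\sigma\hat f$ to $\{2^{-j-1}<|\hat\sigma|\leq2^{-j}\}$. Then $\|g_j\|_2\leq2^{-j}\|f\|_2$ and $\|g_j\|_4\lesssim2^{Aj}\|g_j\|_2$. Define $q$ by $\frac1q=\frac12-\frac1{8A}$. H\"older's inequality gives $\|g_j\|_q\lesssim2^{-j/2}\|f\|_2$. Summing over $j$ proves the first bound in \eqref{rate}, and Lemma \ref{l:iterate} gives the second.
\end{proof}

\subsection{A qualitative criterion} If no rate is required, less information on $G$ suffices.

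\begin{proposition}\label{p:weak} Assume that for every $\eta>0$ there is $c>0$ with the following property. For all sufficiently small $\tau$, and all $R\geq R_0(\eta,\tau)$, one has $G(\tau,m,2R)\leq R^{-c}$ whenever $\tau^{-m}\geq R^\eta$. Then $\sigma$ is $L^2$-flattening.
\end{proposition}

\begin{proof} Fix $\eta$. Choose $\tau\leq1/C_d$ small enough for the hypothesis, and such that $u:=\eta/\log_2(1/\tau)<c/2$. For large $R$, let $m$ be the least integer with $\tau^{-m}\geq R^\eta$. Then $2^m\sim R^u$, so
\[ 2^{-m}+4^mG(\tau,m,2R)\lesssim R^{-u}+R^{2u-c}. \]
Thus Proposition \ref{p:main} applies with $\lambda=R^{-c'}$, where $c'>0$ is independent of $R$. Its constant is $(C_d/\tau)^{dm}\lesssim R^{2d\eta}$.

Let $\psi\geq0$ be a Schwartz function with $\int\psi=1$ and $\spt\hat\psi\subset B(1)$. Fix an integer $k\geq d/c'$, and put $\nu:=\sigma^{\ast k}\ast\psi_R$. Split $\nu\ast f$ according to whether the frequency lies in $\Omega$, and use Bernstein's inequality on the part outside $\Omega$:
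\[ \|\nu\ast f\|_4\lesssim(R^{2d\eta}+R^{d/4}\lambda^k)\|f\|_2\lesssim R^{2d\eta}\|f\|_2. \]
Choose $b\in(0,1)$ with $|\hat\psi|\geq\frac12$ on $B(b)$. Lemma \ref{l:iterate} yields $\int_{B(bR)}|\hat\sigma|^{2kj}\lesssim_{j} R^{8d\eta+d2^{-j}}$ for every $j\in\N$. It remains to take $\eta$ small and $j$ large.
\end{proof}

\section{Curves and proof of Theorem \ref{t:curve}}

Implicit constants may now depend on $\gamma$. The next lemma is our substitute for Taylor's formula.

\begin{lemma}\label{l:cut} Let $\pp$ be a seminorm with $\rho:=\|\pp\|\geq2$.
\begin{enumerate}
\item[(i)] One can cut $I$ into $O(\log\rho)$ intervals $J$, each of which is flat or steep. Here $J$ is \emph{flat} if $\gamma(J)$ lies within $O(\rho^{-1/2})$ of a hyperplane. It is \emph{steep} if, for some $M_J\in[\rho^{1/2},2\rho]$,
\[ \pp(y-y')\sim M_J|y-y'|,\qquad y,y'\in\gamma(J). \]
\item[(ii)] For every $z$, the set $\gamma^{-1}(B_\pp(z,1))$ is covered by at most $dN$ intervals whose images have $\pp$-diameter $O(1)$.
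\end{enumerate}
\end{lemma}

\begin{proof} By John's theorem there are orthonormal coordinates, and numbers $\rho=\rho_1\geq\dots\geq\rho_d\geq0$, such that $\pp(y)\sim\qq(y):=\max_i\rho_i|y_i|$. On an interval where all the coordinates $\gamma_i$ are monotone, the preimage of a $\qq$-ball is an interval. This proves (ii).

Let $\mathcal{M}$ be the set of numbers $2^j\rho^{1/2}\leq2\rho$, $j\geq0$. Cut $I$ into $O(\log\rho)$ intervals $J$ on which all the functions $\rho_i\gamma_i\pm M\gamma_k$, with $1\leq i,k\leq d$ and $M\in\mathcal{M}$, are monotone. Fix $J$, and let $y$ range over the chords $\gamma(t')-\gamma(t)$ with $t<t'$ in $J$. Each expression $\rho_i^2y_i^2-M^2y_k^2$ is either always non-positive or always non-negative.

Fix $M$. If for each $i$ there is $k$ for which the expression is always non-positive, then $\qq(y)\leq M|y|_\infty$ for all chords. Otherwise $\qq(y)\geq M|y|_\infty$ for all chords. Let $M_J$ be the least $M\in\mathcal{M}$ such that $\qq(y)\leq M|y|_\infty$ for all chords; any $M\geq\rho$ has this property. If $M_J=\rho^{1/2}$, then $|y_1|\lesssim\rho^{-1/2}$, and $J$ is flat. If not, the dichotomy for $M_J/2$ shows that $J$ is steep.
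\end{proof}

\subsection{Proof of part (b)} By Theorem \ref{t:affine}, it suffices to show that $\sigma$ is affinely perfect. Let $\rho=\|\pp\|$ be large. Let $E$ be the image under $\gamma$ of the flat intervals, together with the $\rho^{-1/4}$-neighbourhoods of the endpoints of all the intervals $J$. By \eqref{slab}, $\sigma(E)\lesssim\rho^{-\kappa/4}\log\rho\lesssim\rho^{-\kappa/5}$.

Fix $z$. Let $J'$ be one of the intervals in Lemma \ref{l:cut}(ii), and assume that it contains a point $t$ with $x:=\gamma(t)\in B_\pp(z,1)\setminus E$. Then $[t-\rho^{-1/4},t+\rho^{-1/4}]$ lies in a steep interval $J$, and $1/M_J\leq\rho^{-1/2}$. Since $J'$ is an interval, it follows that $\gamma(J')\subset B(x,C/M_J)$, where $C=C(\gamma)$.

Fix $n$ with $dN\beta^n\leq\frac12$. For large $\rho$, the ball $B(x,CD^n/M_J)$ does not contain $\spt\sigma$, and it meets $\Gamma$ only inside $\gamma(J)$. By steepness, its intersection with $\Gamma$ lies in $B_\pp(z,D')$, where $D'\sim D^n$. Hence
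\[ \sigma(\gamma(J'))\leq\beta^n\sigma(B(x,CD^n/M_J))\leq\beta^n\sigma(B_\pp(z,D')). \]
Summing over $J'$ gives $\sigma(B_\pp(z,1)\setminus E)\leq\frac12\sigma(B_\pp(z,D'))$. \qed

\subsection{Proof of part (a)} Lemma \ref{l:sumset} shows that \eqref{slab} is necessary. Assuming \eqref{slab}, we verify the hypothesis of Proposition \ref{p:weak}. Fix $\eta$, and let $L,c$ be given by weak perfectness for the parameter $\eta/36$. Let $\tau$ be small in terms of $L$ and $\gamma$. Let $R$ be large and $\tau^{-m}\geq R^\eta$. Let $Y$ and $\pp_1,\ldots,\pp_m$ be as in the definition of $G(\tau,m,2R)$. Then $m\lesssim\log R$, and $\|\pp_i\|\geq R^{\eta/2}$ for $i\leq m/2$.

Apply Lemma \ref{l:cut}(i) to each $\pp_i$ with $i\leq m/2$. The common refinement has $O(\log^2R)$ intervals $J$, and we may ignore single points. If $J$ lies in a flat interval of some $\pp_i$, then $\sigma(\gamma(J))\lesssim R^{-\kappa\eta/4}$. Otherwise there are numbers $1\leq M_i\leq4R$ with $\pp_i(y-y')\sim M_i|y-y'|$ on $\gamma(J)$. In particular $M_{i+1}\lesssim\tau M_i$. By \eqref{gap}, every integer $j$ with
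\[ \tau^{2/3}\leq2^{-j}M_i\leq\tau^{1/3} \]
is an $L$-empty scale of $Y\cap\gamma(J)$. These ranges of $j$ are disjoint for different $i$, and they lie in $\{1,\ldots,n\}$, where $n:=\lceil2\log_2R\rceil$. Together they contain at least $\frac m3\cdot\frac14\log_2(1/\tau)\geq\eta n/36$ integers. So $\sigma(Y\cap\gamma(J))\lesssim R^{-2c}$.

Altogether $\sigma(Y)\lesssim(R^{-\kappa\eta/4}+R^{-2c})\log^2R$. The exponents do not depend on $\tau$, as required. \qed

\subsection{Proof of part (c)} On an interval where all the functions $\gamma_i\pm\gamma_k$ are monotone, one coordinate of the chords dominates all the others. So, after a similarity, $\Gamma$ contains a Lipschitz graph over the interval $I$ of the first axis. Put $\mu:=\gamma^{-1}\sigma$. We construct a bilipschitz embedding $T\colon I\to I$ such that the lift of $T\mu$ to this graph is not flattening.

Fix $\eta$ for which weak perfectness of $\mu$ fails. It fails with the same $\eta$ for every bilipschitz image of $\mu$. Put $T_0(x):=x/2$ and $\delta_0:=\frac12$. For $l\geq1$ we will choose $\delta_l\leq\delta_{l-1}/2$ and a $2^{-l-2}$-Lipschitz function $u_l$ on $\R$ with $|u_l|\leq\delta_{l-1}/2$, and set $T_l:=(\mathrm{id}+u_l)\circ T_{l-1}$. Then the maps $T_l\colon I\to I$ converge to a bilipschitz embedding $T$, and $|T-T_l|\leq\delta_l$.

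At step $l$, put $h:=l+3$ and $L:=2^h$. There are arbitrarily large $n$, and compact sets $Y\subset T_{l-1}(I)$, such that $(T_{l-1}\mu)(Y)\geq2^{-n/l}$ and $Y$ has at least $\eta n$ $L$-empty scales $j\leq n$. Fix such a pair with $n\geq h$ and $2^{-\eta n/2}\leq\delta_{l-1}/2$. Keep only the scales $j\geq\eta n/2$ in the most popular residue class modulo $h$. List the corresponding numbers $2^{-j}$ as $t_1>\dots>t_m$. Then
\[ m\geq\eta n/(2h),\qquad t_1\leq\delta_{l-1}/2,\qquad t_{i+1}\leq t_i/L. \]

For each $i$, the set $Y$ splits into clusters of diameter at most $t_i/L$, at mutual distances at least $Lt_i$. For $x\in Y$, let $x_i$ be the least point of its cluster, and let $x_0:=0$. Let $a_i(x)$ be the result of rounding $(x_i-x_{i-1})/t_i$ to the nearest integer. Define
\[ u_l(x):=\sum_{i=1}^m\big(a_i(x)t_i-(x_i-x_{i-1})\big). \]
Then $|u_l|\leq t_1$. If $x,x'$ first lie in different clusters at level $i$, then $|u_l(x)-u_l(x')|\leq2t_i\leq(2/L)|x-x'|$. If they never do, then $u_l(x)=u_l(x')$. Extend $u_l$ to $\R$ with the same bounds, and put $\delta_l:=t_m/L\geq2^{-2n}$. This completes the construction.

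The set $Y_l:=T(T_{l-1}^{-1}(Y))$ has $T\mu$-measure at least $2^{-n/l}$. Since $x+u_l(x)=\sum_i a_i(x)t_i+(x-x_m)$, its points have the form $\sum_ia_it_i+O(\delta_l)$. Here the $a_i$ are integers with $|a_1|\lesssim1/t_1$ and $|a_i|\lesssim t_{i-1}/(Lt_i)$ for $i\geq2$. The product of these bounds telescopes. So, for fixed $k$ and large $l$,
\[ |[Y_l^{+k}]_{\delta_l}|\leq(Ck)^{m+1}L^{-m}\leq L^{-m/2}\leq2^{-\eta n/4}. \]
The lift of $Y_l$ obeys the same bound, up to a factor independent of $l$. If the lift of $T\mu$ were flattening, Lemma \ref{l:sumset} with $\epsilon=\eta/32$ would give a fixed $k$ with $2^{-kn/l}\lesssim2^{-\eta n/16}$. This fails as $l\to\infty$. \qed

\subsection{Examples and sharpness}

\begin{remark}\label{r:weak} Let $\sigma$ be $(D,\beta)$-uniformly perfect, and let $j$ be a large $10D$-empty scale of $Y$. Summing over clusters as in Lemma \ref{l:gaps} gives $\sigma([Y]_t)\leq\beta\sigma([Y]_{2Dt})$ for $t=2^{-j}$. Iterating over such scales shows that $\sigma$ is weakly perfect.

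A ball of radius $2^{-n}$ has $n-O_L(1)$ $L$-empty scales in $\{1,\ldots,n\}$. So a weakly perfect measure satisfies $\sigma(B(x,r))\lesssim r^s$ for some $s>0$. In the uniformly perfect case one can take $s=\log(1/\beta)/\log D$. Finally, $\mathbb{P}\cap[V]_w$ is covered by two balls of radius $O(\sqrt w)$. Hence on $\mathbb{P}$ the condition \eqref{slab} holds with $\kappa=s/2$.
\end{remark}

\begin{remark}\label{r:rough} Let $\mu$ be a uniformly perfect probability measure on $I$, and let $\varphi''=\mu$ in the sense of distributions. For example, $\varphi'$ may be the Cantor staircase. If $\varphi$ is within $w$ of an affine function on an interval, then the points at distance more than $\sqrt w$ from its ends carry $\varphi''$-mass $O(\sqrt w)$. The remaining points carry mass $O(w^{s/2})$. Nearly vertical strips meet the graph in arcs of length $O(w)$. So the lift of $\mu$ to the graph of $\varphi$ satisfies \eqref{slab}, and therefore \eqref{rate}.
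\end{remark}

\begin{remark}\label{r:sharp} The exponent in \eqref{rate} cannot decay faster than exponentially in $k$. Let $\sigma$ be the lift to the parabola of the law of $\sum_{j\geq1}\pm3^{-j}$, with independent fair signs. This measure is uniformly perfect, and $\hat\sigma(\xi,0)=\prod_{j\geq1}\cos(2\pi\xi3^{-j})$.

Take $\xi=\sum_{i\in K}27^i$ with $K\subset\{1,\ldots,n\}$. The fractional parts of the numbers $\xi3^{-j}$ lie in $[0,\frac3{26}]\cup[\frac13,\frac9{26}]$, and their sum is $|K|/2$. Hence $|\hat\sigma(\xi,0)|\geq b^{|K|}$ for an absolute $b\in(0,1)$. As $\hat\sigma$ is Lipschitz, $|\hat\sigma|\geq b^{|K|}/2$ on a disc of radius $\sim b^{|K|}$ about $(\xi,0)$. Summing over $K$ gives
\[ \int_{B(27^{n+1})}|\hat\sigma|^p\gtrsim_p(1+b^{p+2})^n. \]
So the bound $R^\epsilon$ requires $p\gtrsim\log(1/\epsilon)$ as $\epsilon\to0$.
\end{remark}

\section{Proof of Theorem \ref{t:examples}}

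In this section $\pp$ is a seminorm with $\rho:=\|\pp\|$ large, and $z\in\R^d$.

\subsection{Friendly measures} Choose $D>1$ with $C^2D^{-a}\leq\frac12$, and put $Z:=B_\pp(z,1)\cap\spt\sigma$. For $x\in Z$, let $W(x,r)$ be the supremum of $\pp(\cdot-z)$ on $B(x,r)\cap\spt\sigma$. Hyperplanes are null, so by compactness the sets $B(x,r_0)\cap\spt\sigma$ have width $\gtrsim1$ in every direction. By \eqref{HB}, $W(x,r_0)>D$ for large $\rho$. Also $W(x,r)\leq D$ for small $r$. Hence there is $r_x\leq r_0/3$ with
\[ W(x,r_x)\leq D<W(x,3r_x). \]
Choose a linear functional $\ell$ with $|\ell|\leq\pp$ such that $|\ell(\cdot-z)|>D$ somewhere on $B(x,3r_x)\cap\spt\sigma$. On $Z$ we have $|\ell(\cdot-z)|\leq1$. So \eqref{friendly}, with $V=z+\ker\ell$, gives
\[ \sigma(Z\cap B(x,3r_x))\leq CD^{-a}\sigma(B(x,3r_x))\leq\tfrac12\sigma(B(x,r_x)). \]
Since $Z$ is compact, there are disjoint balls $B(x,r_x)$ whose triples cover $Z$. They meet $\spt\sigma$ only inside $B_\pp(z,D)$. Thus $\sigma(Z)\leq\frac12\sigma(B_\pp(z,D))$, which proves (a) with $E=\emptyset$.

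\subsection{Non-concentrated measures}

\begin{lemma}\label{l:cover} Let $\mu$ be a probability measure on $\R^k$ satisfying \eqref{khalil}. There are $\theta,a\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] Let $Z\subset\spt\mu$, and let $r_x\in(0,1]$ for $x\in Z$. Assume that each $Z\cap B(x,r_x)$ lies within $\theta r_x$ of a hyperplane, and that $r_x\leq2r_y$ whenever $B(x,cr_x)$ meets $B(y,cr_y)$. Then $\mu(Z)\leq\frac12\mu(\bigcup_{x\in Z}B(x,cr_x))$.
\item[(ii)] If $\Sigma\subset\R^k$, $h>0$ and a unit vector $n$ satisfy
\begin{equation}\label{flatset} |n\cdot(x-y)|\leq\tfrac\theta{25}|x-y|+3h,\qquad x,y\in\Sigma, \end{equation}
then $\mu([\Sigma]_h)\lesssim h^a$.
\end{enumerate}
\end{lemma}

\begin{proof} For (i), choose disjoint balls $B(x,r_x/5)$ such that the balls $B(x,r_x)$ cover $Z$. The balls $B(x,cr_x)$ then have overlap $O_{c,k}(1)$. Sum \eqref{khalil} over them, and take $\theta$ small.

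For (ii), let $h\leq w\leq\theta/12$. Points of $[\Sigma]_w$ satisfy \eqref{flatset} with $6w$ in place of $3h$. So (i) applies to $Z=[\Sigma]_w\cap\spt\mu$ with $r_x=12w/\theta$. It gives $\mu([\Sigma]_w)\leq\frac12\mu([\Sigma]_{(1+12c/\theta)w})$. Now iterate, starting from $w=h$.
\end{proof}

To prove (b), note that $Z=B_\pp(z,1)\cap\spt\sigma$ lies within $1/\rho$ of a hyperplane, by \eqref{HB}. Lemma \ref{l:cover}(i) with $r_x=1/(\theta\rho)$ gives $\sigma(Z)\leq\frac12\sigma(B_\pp(z,1+c/\theta))$.

\subsection{Convex hypersurfaces} We turn to (c). Write $k:=d-1$, $\Phi(x):=(x,\varphi(x))$ and $\sigma=\Phi\mu$. Let $\theta,a$ be given by Lemma \ref{l:cover}. The subdifferential $\partial\varphi$ is bounded on $[\spt\mu]_1$. Put $h:=\rho^{-1/2}$ and $t:=h^{a/(4k)}$. For each $x$ choose $b_x\in\partial\varphi(x)$. Define the seminorm $\pp_x(y):=\pp(y,b_x\cdot y)$ on $\R^k$, and put $M_x:=\|\pp_x\|$. The exceptional set will be $E:=\Phi(E_1\cup E_2)$, where
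\[ E_1:=\{x\in\spt\mu:\diam\partial\varphi(B(x,h))>t\},\qquad E_2:=\{x\in\spt\mu:M_x\leq\rho\sqrt t\}. \]

We can split $E_1$ into $O(t^{-2k})$ sets $\Sigma$ of the following kind: there are $b,b'$ with $|b-b'|\geq t/2$ such that, for all $x\in\Sigma$, the set $\partial\varphi(B(x,h))$ meets both $B(b,\theta t/100)$ and $B(b',\theta t/100)$. For $x,y\in\Sigma$, apply the monotonicity of $\partial\varphi$ to a subgradient close to $b$ near $x$ and one close to $b'$ near $y$. Then exchange $x$ and $y$. This gives \eqref{flatset} with $n=(b-b')/|b-b'|$. Hence $\mu(E_1)\lesssim t^{-2k}h^a=h^{a/2}$.

Let $v=(v',v_d)$ be as in \eqref{HB}. If $x\in E_2$, then $|v'+v_db_x|\leq\sqrt t$. So $|v_d|\gtrsim1$ and $b_x=-v'/v_d+O(\sqrt t)$. By convexity, $\varphi(y)-\varphi(x)$ lies between $b_x\cdot(y-x)$ and $b_y\cdot(y-x)$. Therefore $\Phi(E_2)$ lies within $O(\sqrt t)$ of a hyperplane, and $\mu(E_2)\lesssim t^{\kappa/2}$ by \eqref{slab}. Thus $\sigma(E)$ is bounded by a negative power of $\rho$.

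Let $Z:=\{x\in\spt\mu:\Phi(x)\in B_\pp(z,1)\setminus E\}$. For $x\in Z$ and $y\in B(x,h)$ we have $|b_x-b_y|\leq t$ and $\rho t\leq\sqrt tM_x$. Hence
\[ |\pp(\Phi(y)-\Phi(x))-\pp_x(y-x)|\leq\sqrt tM_x|y-x|,\qquad|M_x-M_y|\leq\sqrt tM_x. \]
Put $r_x:=3/(\theta M_x)\lesssim\rho^{-3/4}$, which is much smaller than $h$. If $y\in Z\cap B(x,r_x)$, then $\pp_x(y-x)\leq3$. By \eqref{HB}, all such $y$ lie within $3/M_x=\theta r_x$ of one hyperplane. So Lemma \ref{l:cover}(i) applies. As $\Phi(B(x,cr_x))\subset B_\pp(z,1+6c/\theta)$, we get $\mu(Z)\leq\frac12\sigma(B_\pp(z,1+6c/\theta))$. This proves (c).

Finally, let $\varphi$ be strongly convex. To prove \eqref{slab}, take a unit vector $v=(v',v_d)$ with $v_d\geq0$ and a number $u\in\R$. Put $f:=v\cdot\Phi-u$ and $\Sigma:=\{x\in\spt\mu:|f(x)|\leq w\}$. If $v_d$ is below a small constant, then $\Sigma$ satisfies \eqref{flatset} with $n=v'/|v'|$ and $h=w$. Otherwise $f$ is strongly convex with constant $\gtrsim1$, so $\Sigma$ lies within $O(\sqrt w)$ of the boundary of the convex set $\{f\leq w\}$. Sorting the points of this boundary by an outer normal splits it into $O(1)$ sets satisfying \eqref{flatset} for every $h>0$. In both cases Lemma \ref{l:cover}(ii) gives $\mu(\Sigma)\lesssim w^{a/2}$. \qed

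\end{document}
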